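\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\lo}{\mathring{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\scal}{\operatorname{scal}}
\def\J{{\sf J}}

\numberwithin{theorem}{section} \numberwithin{equation}{section}

\title{Non-round critical spheres for extrinsic $Q$-curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

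\begin{document}

\begin{abstract}
The total critical extrinsic $Q$-curvature of a hypersurface generalizes the Willmore energy, and its gradient is the
singular Yamabe obstruction. By a theorem of Bryant, embedded Willmore spheres in $\R^3$ are round. We show that this
rigidity fails for ${\bf Q}_4$: an explicit non-round, analytic, strictly convex hypersurface of $\R^5$ has vanishing
obstruction. Up to M\"obius transformations, it is the only non-round critical conformal immersion of $S^4$. More generally,
we classify the critical conformal immersions of $S^4$ for every conformally invariant energy with the same leading term.
In all even dimensions $n \ge 4$, we reduce the classification to an ordinary differential equation and find non-round
critical spheres for almost all values of a coupling constant below a threshold.
\end{abstract}

\maketitle

\section{The results}\label{results}

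The critical points of the Willmore energy
$$
   \int_{M^2} |\lo|^2 dvol_h
$$
are a classical subject of conformal geometry. Our conventions are as follows. A hypersurface $M^n$ of a Riemannian manifold
$(X,g)$ is smooth, connected and immersed. It has induced metric $h$, second fundamental form $L$, mean curvature
$H = \tr(L)/n$ and trace-free part $\lo = L - Hh$. Laplacians are non-positive, and $2n\bar{\J} = \scal_g$. We regard
$\R^{n+1}$ as a subset of $S^{n+1} = \R^{n+1} \cup \{\infty\}$. Bryant \cite{Bryant} proved that a non-round Willmore sphere
in $\R^3$ is a M\"obius image of a complete minimal surface with several planar ends. In particular, it is never embedded.

Higher-dimensional Willmore energies arise from the singular Yamabe problem \cite{LN,ACF}. Near $M$ there is a smooth
defining function $\sigma$ with
\begin{equation}\label{SY}
   \SC(\sigma) = |d\sigma|_g^2 - \frac{2}{n+1} \sigma (\Delta_g + \bar{\J}) \sigma
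   = 1 + \sigma^{n+1} \B_n + O(\sigma^{n+2}).
\end{equation}
The equation $\SC(\sigma)=1$ says that $\sigma^{-2}g$ has scalar curvature $-n(n+1)$. The conformally covariant function
$\B_n$ on $M$ obstructs its smooth solvability. Let
$$
   \E_n = \int_M v_n dvol_h
$$
be the coefficient of $\log(1/\varepsilon)$ in the volume of $\{\sigma > \varepsilon\}$ for $\sigma^{-2}g$. The same metric
defines the extrinsic conformal Laplacians ${\bf P}_N$ and the extrinsic $Q$-curvatures ${\bf Q}_N$ \cite{GW-LNY,GW-RV,JO}.
The case $N=4$ was made explicit in \cite{Juhl} and \cite{BGW}. We shall use the following known facts
(\cite[Proposition 2.1, Theorem 3.1]{Graham}, \cite{GW-RV}, \cite[Theorem 5.1]{GW-LNY}).

\begin{prop}\label{known} Let $n$ be even. Then $\E_n$ is a global conformal invariant, and it is a universal non-zero
multiple of $\int_M {\bf Q}_n dvol_h$. If $M$ moves with normal speed $\varphi$ towards $\{\sigma>0\}$, then\footnote{The
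formula in \cite{Graham} has the factor $(n+2)(n-1)$ in front of the first logarithmic coefficient of the exact solution.
That coefficient equals $\frac{n+1}{2(n+2)} \B_n$.}
\begin{equation}\label{var}
   \dot{\E}_n = \frac{n^2-1}{2} \int_M \varphi \, \B_n \, dvol_h.
\end{equation}
In $\R^{n+1}$, the part of $\B_n$ which is linear in $L$ is a non-zero multiple of $\Delta^{n/2} H$.
\end{prop}

In the normalization of \cite{Juhl}, the round sphere shows that $\int_M {\bf Q}_4 dvol_h = 16 \E_4$, both sides being
$16\pi^2$ on it.

For $n=2$, the equation $\B_2=0$ is the Willmore equation. For $n=4$, explicit formulas for the energy are available, but
very little is known about its critical points. The only closed solutions of $\B_4=0$ in $S^5$ that we know from the literature
are homogeneous, like the round sphere and the Clifford hypersurface $S^2 \times S^2$. The first global question is whether
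Bryant's rigidity persists. Our main result is that it fails even among convex hypersurfaces.

To state it, we fix a description of hypersurfaces of revolution. For $\kappa \in C^\infty(\R)$, the solutions of
\begin{equation}\label{profile}
   x' = y \sin\alpha, \qquad y' = -y\cos\alpha, \qquad \alpha' = \kappa - \sin\alpha, \qquad y>0,
\end{equation}
are the curves of unit speed and geodesic curvature $\kappa(s)$ in the upper half-plane $\HH^2$. Rotating such a curve about
the $x$-axis in $\R^{n+1} = \R \times \R^n$ gives a hypersurface $M_\kappa \simeq \R \times S^{n-1}$. It is determined by
$\kappa$ up to M\"obius transformations, and $M_{-\kappa}$ is a M\"obius image of $M_\kappa$. We call an end of $M_\kappa$ a
{\em pole} if, after an isometry of $\HH^2$, it is the graph $x=u(y)$, $0<y<y_0$, of a smooth even function. If both ends are
poles, we add the two missing points and call $M_\kappa$ a {\em sphere of revolution}. It is round iff $\kappa=0$.

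Every immersed two-sphere can be parametrized conformally by the round $S^2$. We therefore consider conformal immersions of
the round $S^n$, always up to reparametrization. By Kuiper's theorem \cite{Kuiper}, these are the closed, simply connected,
conformally flat hypersurfaces. They include all spheres of revolution.

\begin{theorem}\label{main} Let $n=4$. The solution of \eqref{profile} with
$$
   \kappa(s) = - \frac{12}{\sqrt{109}} \sech(3s) \quad \mbox{and} \quad (x,y,\alpha)(0) = (0,1,\pi/2)
$$
generates a non-round, real-analytic, embedded sphere $\Sigma \subset \R^5$ with positive principal curvatures. It satisfies
$$
   \B_4 = 0 \qquad \mbox{and} \qquad \int_\Sigma {\bf Q}_4 dvol_h = \frac{1312}{109} \pi^2 .
$$
Conversely, every conformal immersion $S^4 \to \R^5$ with $\B_4=0$ is an embedding onto a round sphere or onto a M\"obius
image of $\Sigma$.
\end{theorem}

No symmetry is assumed in the last statement. The theorem has two consequences for the equation $\B_4=0$.

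\begin{cor}\label{conseq}
{\rm (i)} There is a bounded strictly convex domain in $\R^5$, other than a ball, whose Loewner--Nirenberg metric has the form
$\sigma^{-2}|dx|^2$ with $\sigma$ smooth up to the boundary.

{\rm (ii)} There is a bounded non-constant analytic function on $\R^4$ whose graph satisfies $\B_4=0$ and
$\int (|\nabla L|^2 + |L|^4) dvol_h < \infty$.
\end{cor}

The analogs of both statements in $\R^3$ are false. For (i) this is Bryant's theorem. For (ii), with the condition
$\int |L|^2 < \infty$, it is the Bernstein theorem of Chen and Lamm \cite{CL}.

The total ${\bf Q}_4$ is one member of a family of energies, and the classification extends to the whole family. Let $n \ge 4$
be even. Consider functionals $E = \int_M F dvol_h$, where $F$ is a natural scalar of weight $n$ which does not depend on the
choice of the unit normal. Thus $F$ is a linear combination of complete contractions of the unit normal, the tensors
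$\nabla^k L$ (of weight $k+1$) and the ambient curvature derivatives $\bar\nabla^k \bar{R}$ (of weight $k+2$). We say that $E$
is {\em of Willmore type} if it is a global conformal invariant and its gradient in $\R^{n+1}$ has the form
\begin{equation}\label{lead}
   \B_E = c_E \Delta^{n/2} H + \mbox{terms of degree $\ge 3$ in $L$}, \qquad c_E \ne 0.
\end{equation}
The energies $\E_n$ are of Willmore type. So is the energy of Graham and Reichert \cite{GR} and Zhang \cite{Zhang}, which in
$\R^5$ goes back to Guven \cite{Guven} and reads
$$
   \int_M (|dH|^2 - H^2 |L|^2 + 7H^4) dvol_h .
$$

Now let $n=4$. On the product of $\R^3$ with a plane curve of curvature $k$, the density $F$ equals
$$
   (k')^2 - \beta k^4
$$
up to a derivative and a non-zero factor. This defines a number $\beta = \beta(E)$. The Graham--Reichert energy has
$\beta = 9/16$, and adding multiples of $\int |\lo|^4$ produces every real $\beta$. We shall see that $\beta(\E_4) = 109/16$.

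\begin{theorem}\label{family} Let $n=4$, and let $E$ be of Willmore type.
\begin{itemize}
\item[(i)] If $\beta \le 0$, then every critical conformal immersion of $S^4$ is round.
\item[(ii)] If $\beta>0$, then there is exactly one non-round critical conformal immersion of $S^4$ up to M\"obius
transformations. It is the sphere of revolution with $\kappa(s) = 3\beta^{-1/2} \sech(3s)$.
\item[(iii)] This sphere is embedded iff $\beta>9/16$. For $\beta=9/16$, it is an inverted catenoid. For $\beta>4$, it has a
strictly convex M\"obius image.
\end{itemize}
\end{theorem}

Hence, for conformal immersions, the literal analog of Bryant's theorem holds for the Graham--Reichert energy, and this energy
lies exactly on the border of the region in which embedded non-round solutions exist. The total ${\bf Q}_4$ lies well inside
that region.

We compare these results with earlier work. Minimal hypersurfaces of space forms are critical for the Graham--Reichert energy,
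and critical products of spheres are studied in \cite{GR}. In particular, Hsiang's minimal hyperspheres \cite{Hsiang} are
critical for that energy. This source of examples is not available for ${\bf Q}_4$. For instance, Theorem \ref{main} shows that
the catenoid does not satisfy $\B_4=0$. Martino \cite{Martino} extended the energy identities behind Bryant's duality to the
Graham--Reichert energy, and Lan \cite{Lan} proved the regularity of weak critical points in all even dimensions. The survey
\cite[Section II.2]{LMR} emphasizes the problem of constructing critical points.

Both theorems rest on the following reduction, which holds in all even dimensions. Put
$$
   m = \frac{n}{2}-1 \quad \mbox{and} \quad \D = \prod_{j=1}^{m} \left( -\frac{d^2}{ds^2} + (2j+1)^2 \right),
$$
and give $\kappa^{(k)}$ the weight $k+1$.

\begin{theorem}\label{reduction} Let $n \ge 4$ be even, and let $E$ be of Willmore type. After multiplying $E$ by a non-zero
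constant, there is a polynomial $\N$, all of whose monomials have even degree $\ge 4$ and even weight $\le n$, such that
\begin{equation}\label{I}
   E(M_\kappa) - E(S^n) = I(\kappa) = \int_\R \left( \kappa \D\kappa + \N(\kappa,\dots,\kappa^{(m-1)}) \right) ds
\end{equation}
for all spheres of revolution. If $\kappa$ is a critical point of $I$ on the Sobolev space $H^m(\R)$, then $M_\kappa$ is a
real-analytic sphere of revolution which is critical for $E$. Up to M\"obius transformations, every critical conformal
immersion of $S^n$ arises in this way.
\end{theorem}

We call $E$ {\em normalized} if \eqref{I} holds. For normalized $E$, put
$$
   E_t = E + t \int_M |\lo|^n dvol_h .
$$
Let $t_*$ be the supremum of all $t$ for which some sphere of revolution has smaller energy $E_t$ than the round sphere.

\begin{theorem}\label{generic} Let $n \ge 4$ be even, and let $E$ be a normalized energy of Willmore type. Then $t_*$ is finite,
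and for almost every $t<t_*$ the energy $E_t$ has a non-round critical conformal immersion of $S^n$. If $n$ is divisible by $4$
and $E$ is the normalized total ${\bf Q}_n$, then $t_*>0$.
\end{theorem}

Thus, in all dimensions divisible by $4$, arbitrarily small perturbations of the total ${\bf Q}_n$ by $\int |\lo|^n$ have
non-round critical spheres. For $n \ge 6$, we have not been able to decide the case $t=0$ itself. We also make no assertion about
critical spheres which are not conformally flat.

\section{Proofs}\label{proofs}

We first study hypersurfaces of revolution. Then we show that critical conformal immersions have this symmetry. Finally, we
compute the coefficients which belong to the singular Yamabe problem.

Let $g_0$ be the Euclidean metric. The complement of the axis, with the metric $y^{-2}g_0$, is $\HH^2 \times S^{n-1}$. For $n=2$,
this observation turns Willmore surfaces of revolution into hyperbolic elastic curves \cite{BG,LS}, and we use it in the same way.
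Conformal invariance of $E$ implies that its gradient is conformally covariant of weight $-n-1$. So the equation $\B_E=0$ can be
studied in either metric. By \eqref{lead}, it is an analytic elliptic equation of order $n+2$ for a graph function. Hence its
solutions are real-analytic hypersurfaces \cite{Morrey}.

\begin{lem}\label{lagr} Let $E$ be of Willmore type. After multiplying $E$ by a non-zero constant, the integral of $F$ over an
orbit of $M_\kappa \subset \HH^2 \times S^{n-1}$ equals $\kappa\D\kappa + \N$, up to the derivative of a polynomial in
$\kappa,\kappa',\dots$. Here $\N$ is as in Theorem \ref{reduction}. Let $\mu$ be the Euler--Lagrange expression of $I$, and let
$\Ham$ be the polynomial in $\kappa,\kappa',\dots$ without constant term such that $\Ham' = \mu\kappa'$. Then $M_\kappa$ is
critical iff
\begin{equation}\label{b}
   b = \mu'' + (\kappa^2-1)\mu - \kappa\Ham
\end{equation}
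vanishes.
\end{lem}

\begin{proof} The induced metric is the product metric on $\R \times S^{n-1}$, and $L = \kappa\, ds^2$. The ambient curvature is
parallel and has constant components in an adapted frame. Hence the orbit integral of $F$ is a polynomial $\Lambda$ in
$\kappa,\kappa',\dots$ whose monomials have even weight $\le n$. They have even degree because $F$ does not depend on the normal.
Note that the part of weight $n$ involves no ambient curvature. Up to the volume of $S^{n-1}$, it is therefore the density of a
Euclidean cylinder over a plane curve.

Integration by parts lowers the order of any monomial of degree $\ge 2$ in which the highest derivative occurs only once. A
monomial of degree $\ge 4$ carries at most $n-4 = 2(m-1)$ derivatives. So, modulo derivatives,
$$
   \Lambda = c_0 + \kappa \tilde{\D} \kappa + \N(\kappa,\dots,\kappa^{(m-1)})
$$
with a constant $c_0$ and an even polynomial $\tilde\D$ in $\partial = d/ds$.

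The variation of $\int \Lambda\, ds$ has the form $\int \mu\, \dot\kappa\, ds + \int \Ham\, (ds)^{\textstyle\cdot}$ with
polynomials $\mu$ and $\Ham$, where $\Ham$ has the constant term $c_0$. Invariance under reparametrization gives
$\Ham' = \mu\kappa'$. A normal variation of speed $\varphi$ has
$$
   \dot\kappa = \varphi'' + (\kappa^2-1)\varphi \quad \mbox{and} \quad (ds)^{\textstyle\cdot} = -\kappa\varphi\, ds.
$$
Hence the variation is $\int b \varphi\, ds$. The gradient of $E$ at $M_\kappa$ is constant on orbits, so its orbit integral
equals $b$.

To find $c_0$ and $\tilde\D$, we linearize at the hyperplane $x=0$, $y=e^s$. Formula \eqref{b} gives
$$
   \left( 2(\partial^2-1)\tilde\D - c_0 \right)(\partial^2-1)\varphi .
$$
The Euclidean normal speed is $y\varphi$, and $\Delta y^p = p(p+n-2)y^{p-2}$ on $\R^n$. So \eqref{lead} gives a non-zero
multiple of
$$
   y^{n+1} \Delta^{\frac n2+1}(y\varphi) = (\partial^2-1)^2 \prod_{j=1}^m (\partial^2 - (2j+1)^2) \varphi .
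$$
It follows that $c_0=0$ and that $\tilde\D$ is a non-zero multiple of $\D$.
\end{proof}

The equation $b=0$ has order $n$ in $\kappa$. The presence of a pole lowers this order by two.

\begin{lem}\label{pole} At a pole, $\kappa$ and all its derivatives are $O(e^{-3|s|})$. If $M_\kappa$ has a pole and $b=0$, then
$\mu=0$. Formula \eqref{I} holds for all spheres of revolution.
\end{lem}

\begin{proof} Up to sign, $\kappa/y$ is the difference of the two Euclidean principal curvatures. At a pole, this is a smooth even
function of $y$ which vanishes at $y=0$. Moreover, $\partial = \pm y (1+u_y^2)^{-1/2} \partial_y$, and $y$ is comparable to
$e^{-|s|}$. This proves the decay.

Put $\eta = \Ham - \kappa\mu$. If $b=0$, then
$$
   \mu'' = \mu + \kappa\eta \quad \mbox{and} \quad \eta' = -\kappa\mu'.
$$
So $G = \mu^2 + (\mu')^2 + \eta^2$ satisfies $|G'| = |4\mu\mu'| \le 2G$. Since $G = O(e^{-6|s|})$ at the pole, we get $G=0$.

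For the last claim, place $M_\kappa$ in a bounded part of $\R^{n+1}$. Choose a smooth function $\chi>0$ on $[0,\infty)$ which is
constant near $0$ and satisfies $\chi(y)=y$ for $y \ge 1$. We evaluate $E$ in the metric
$(\varepsilon\chi(y/\varepsilon))^{-2} g_0$. As $\varepsilon \to 0$, the contribution of $\{y \ge \varepsilon\}$ tends to
$I(\kappa)$. The rest consists of two caps. After dilation by $1/\varepsilon$ about its pole, each cap converges smoothly to the
flat unit disc, and the ambient metric becomes $\chi^{-2}g_0$. So the limiting contribution of the caps does not depend on
$\kappa$. Taking $\kappa=0$ shows that it equals $E(S^n)$.
\end{proof}

Conversely, decaying solutions close up smoothly. This needs an argument, since the expansion at an end might contain logarithms.

\begin{lem}\label{close} If $\kappa$ is a critical point of $I$ on $H^m(\R)$, then $M_\kappa$ is a sphere of revolution which is
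critical for $E$.
\end{lem}

\begin{proof} We have
$$
   \mu = 2\D\kappa + \sum_{k=0}^{m-1} (-\partial)^k \frac{\partial\N}{\partial\kappa^{(k)}} = 0 .
$$
If $\kappa \in H^l$ with $l \ge m$, this equation gives $\kappa \in H^{l+2}$. So $\kappa$ is smooth, and all its derivatives tend
to $0$ at infinity. Hence $\Ham=0$ and $b=0$.

The equation $\mu=0$ is an autonomous ordinary differential equation of order $2m$. Its equilibrium $0$ is hyperbolic, with
exponents $\pm3,\pm5,\dots,\pm(n-1)$. For $s \ll 0$, the jet of $\kappa$ lies in the $m$-dimensional local unstable manifold $W^u$.

Consider the map $u \mapsto \B_E(\operatorname{graph} u)$ from radial $C^{n+2,1/2}$-functions on the closed unit ball of $\R^n$ to
radial $C^{0,1/2}$-functions. Its differential at $0$ is a non-zero multiple of $\Delta^{n/2+1}$. This operator is onto, and its
kernel is spanned by $1,y^2,\dots,y^n$. So the small critical radial graphs form a manifold $Z$ which is tangent to this kernel.
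They are smooth in the open ball. We orient their profile curves away from the axis.

By Lemma \ref{pole}, whose first two assertions are local at the pole, the curvature of each of these profile curves solves
$\mu=0$. Its jet is small for $y \le 1/2$ and tends to $0$ at the pole. Evaluation of the jet at $y=1/2$ therefore defines a
$C^1$-map $Z \to W^u$. Its differential at $0$ sends $y^{2j+2}$ to a non-zero multiple of the jet of
$$
   (\partial^2-1) e^{(2j+1)s}, \qquad 1 \le j \le m.
$$
These jets span $T_0W^u$. Hence the image of $Z$ contains a neighborhood of $0$ in $W^u$.

It follows that, for $s \ll 0$ and up to a translation of $s$, the function $\kappa$ is the profile curvature of an element of
$Z$. The two profile curves then differ by an isometry of $\HH^2$. So the end $s=-\infty$ is a pole. The same holds at
$s=+\infty$, since the equation is invariant under $s \mapsto -s$ and $\kappa \mapsto -\kappa$.
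\end{proof}

We now remove the assumption of symmetry. The next lemma has a two-dimensional counterpart for Willmore canal surfaces \cite{MN}.
In the proof, we extend $\B_E$ to complex points of the curvature leaves and read off its highest pole.

\begin{lem}\label{channel} Let $M \subset \R^{n+1}$ be conformally flat with $\B_E=0$. Near any point with $\lo \ne 0$, it is
tangent to a Lie algebra $\mathfrak{g}$ of conformal vector fields which is isomorphic to $\mathfrak{so}(n)$,
$\mathfrak{so}(n-1,1)$ or $\mathfrak{so}(n-1) \ltimes \R^{n-1}$. In the first case, $\mathfrak{g}$ is M\"obius conjugate to the
algebra of rotations about the $x$-axis.
\end{lem}

\begin{proof} Since $n \ge 4$, Cartan's theorem \cite{Cartan} shows that $M$ has a principal curvature $\lambda$ of multiplicity
$n-1$. By the Codazzi equation, its eigenspaces are tangent to a foliation, and $\lambda$ is constant on the leaves. Let
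$\lambda_1$ be the other principal curvature, and let $e$ be a unit eigenvector for it.

Identify $\R^{n+1}$ with the set of null vectors $Y \in \R^{n+2,1}$ with $\langle Y,Y_\infty \rangle = -1$, where $Y_\infty$ is a
fixed null vector. Then $Y$ is a quadratic polynomial in the Euclidean position. The unit normal becomes a vector $\nu$ which is
orthogonal to $Y$ and $Y_\infty$, and $d\nu = -dY \circ L$. The curvature sphere $\gamma = \nu + \lambda Y$ is a unit vector. It is
constant on the leaves, and
$$
   d\gamma(e) = (\lambda-\lambda_1) dY(e) + d\lambda(e) Y .
$$
So $\gamma = \gamma(\tau)$ is a curve of unit speed, where $\tau$ is constant on the leaves and $d\tau(e) = \lambda - \lambda_1$.
Its velocity has the form $\gamma' = dY(e) + aY$. Here $\lambda = -\langle \gamma,Y_\infty \rangle$ and
$a = -\langle \gamma',Y_\infty \rangle$ depend only on $\tau$. Put
$$
   V_\tau = \{\gamma,\gamma'\}^\perp, \qquad w = \gamma''+\gamma \in V_\tau, \qquad
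   p = \langle Y,w \rangle, \qquad q = \langle Y,w' \rangle .
$$
The space $V_\tau$ has signature $(n,1)$. The leaf with parameter $\tau$ is an open subset of its projectivized null cone.
Differentiating $\langle Y,\gamma' \rangle = 0$ along $e$ gives $(\lambda_1-\lambda) p = 1$. Hence $w \ne 0$ and
\begin{equation}\label{chan}
   L = \lambda h + \frac{1}{p} e \otimes e, \qquad H = \lambda + \frac{1}{np}, \qquad \grad \tau = -\frac{e}{p} .
\end{equation}

Let $\A_0$ be the algebra of those functions on $M$ which are polynomials in $Y$ with coefficients depending smoothly on $\tau$.
Let $\A_j = p^{-j}\A_0$. The relations $\nu = \gamma - \lambda Y$ and $dY(e) = \gamma' - aY$ show that the Euclidean components of
$\nu$ and $e$ belong to $\A_0$. By \eqref{chan}, gradients of elements of $\A_0$ have components in $\A_1$. For $f \in \A_0$, we
obtain
\begin{align*}
   \grad (f p^{-j}) & \equiv j f q\, p^{-j-2} e && \mod \A_{j+1}, \\
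   \Delta (f p^{-j}) & \equiv j(j+2) f q^2 p^{-j-4} && \mod \A_{j+3}.
\end{align*}
Covariant derivatives are tangential projections of componentwise derivatives. So $\nabla^k L$ has components in $\A_{2k+1}$. A
contraction of weight $n+1$ with $j$ factors thus lies in $\A_{2n+2-j}$. In particular, the non-linear terms in \eqref{lead} lie in
$\A_{2n-1}$, and
$$
   \B_E \equiv \frac{c_E}{n} (2n-1)!! \, q^n p^{-2n-1} \mod \A_{2n}.
$$
Therefore $\B_E=0$ implies $q^n \in p\A_0$.

Fix $\tau$. After homogenization, the last relation becomes a polynomial identity
$$
   \langle Y,Y_\infty \rangle^l \langle Y,w' \rangle^n = \langle Y,w \rangle R(Y)
$$
on an open subset of the null cone of $V_\tau$. It then holds on the whole complex null cone. The intersection of that cone with
$w^\perp$ is a quadric of rank at least $n-1 \ge 3$. So it is irreducible and spans the complexification of $w^\perp \cap V_\tau$.
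Hence one of the linear forms $\langle \cdot,Y_\infty \rangle$ and $\langle \cdot,w' \rangle$ is a multiple of
$\langle \cdot,w \rangle$ on $V_\tau$. Neither $\gamma$ nor the equation $\B_E=0$ depends on the choice of the point at infinity.
For the given $\tau$, we may thus choose $Y_\infty$ so that the first possibility does not occur. This proves
$$
   w' \in U = \operatorname{span}(\gamma,\gamma',w).
$$

Consequently, the three-dimensional space $U$ does not depend on $\tau$. Let $\mathfrak{g} \subset \mathfrak{so}(n+2,1)$ be the
algebra which annihilates $U$. For each $\tau$, it is the stabilizer of $w$ in $\mathfrak{so}(V_\tau)$. So its vector fields are
tangent to all leaves. The three cases correspond to timelike, spacelike and null $w$. If $w$ is timelike, then the null lines in
$U$ form a circle, and $\mathfrak{g}$ consists of the rotations about it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}] Lemmas \ref{lagr}--\ref{close} prove everything except the last assertion. Let
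$f: S^n \to S^{n+1}$ be a critical conformal immersion. If $\lo=0$, then $f$ is a diffeomorphism onto a round sphere. Otherwise,
Lemma \ref{channel} applies on some open set. By analyticity, the fields in $\mathfrak{g}$ are tangent to $f$ everywhere. So they
lift to conformal vector fields on $S^n$. The lift is injective, since a non-zero conformal field of $S^{n+1}$ cannot vanish on a
hypersurface.

The flows of the lifted fields preserve the non-zero measure $|\lo|^n dvol_h$. A divergent sequence of conformal maps of $S^n$ has a
subsequence which concentrates this measure at a point. So the stabilizer of the measure is compact. Among the three algebras in
Lemma \ref{channel}, only $\mathfrak{so}(n)$ embeds into a compact Lie algebra. We may therefore assume that $f$ is equivariant for
$\operatorname{Spin}(n)$, acting on $S^{n+1}$ by rotations about the axis.

At a point which is mapped to the axis, the tangent space is invariant and hence orthogonal to the axis. So such points are
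isolated, and they are poles. Their complement is connected, and it projects equivariantly onto $S^{n-1}$. The connected stabilizer
of a point of $S^{n-1}$ acts trivially on the fibre, because $f$ is an immersion. So the complement is the product of a connected
immersed curve with $S^{n-1}$. The curve is not closed, since $S^n$ is simply connected. Thus $f$ parametrizes a sphere of revolution
$M_\kappa$. By Lemma \ref{pole}, we have $\kappa \in H^m(\R)$ and $\mu=0$.
\end{proof}

Next, we describe the shape of the solutions in dimension four. By \eqref{profile}, the Euclidean principal curvatures of $M_\kappa$
are $-\alpha'/y$, of multiplicity one, and $\sin\alpha/y$.

\begin{lem}\label{shape} Let $n=4$ and $c>0$. Suppose that $M_\kappa$ with $\kappa = \pm c \sech(3s)$ is a sphere of revolution.
\begin{itemize}
\item[(i)] If $c<\pi/2$, then the solution of \eqref{profile} with $\kappa<0$ and $\alpha(0)=\pi/2$ gives an embedded sphere in
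$\R^5$ with positive principal curvatures.
\item[(ii)] If $c<3/2$, then moving a pole to $\infty$ gives the graph of a bounded non-constant function on $\R^4$ with
$|\nabla^k L| = O(y^{-4-k})$.
\item[(iii)] $M_\kappa$ is embedded iff $c<4$. For $c=4$, it is an inverted catenoid.
\end{itemize}
\end{lem}

\begin{proof} (i) We have $\alpha(-s) = \pi - \alpha(s)$. For $s \ge 0$ and as long as $\alpha>0$, the function $\alpha$ decreases,
and
$$
   \alpha' \le -\sin\alpha, \qquad (e^s\alpha)' \ge e^s\kappa \ge -2ce^{-2s}.
$$
Hence $e^s\alpha \ge \pi/2 - c > 0$ for all $s \ge 0$, and $\alpha$ decays exponentially. Then \eqref{profile} gives $y = O(e^{-s})$,
and $x$ is bounded and strictly increasing. Both principal curvatures are at least $\sin\alpha/y$, which has a positive lower bound.

(ii) Take $\kappa>0$ and put the pole $s=-\infty$ at infinity. Then we may assume that $\alpha(-\infty)=0$. Since $\alpha'>0$
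whenever $-\pi \le \alpha \le 0$, it follows that $\alpha>0$ everywhere. If $c<3/2$, then
$$
   0 < \alpha(s) < \int_{-\infty}^s \kappa < \frac{c\pi}{3} < \frac{\pi}{2}.
$$
So $y$ decreases from $\infty$ to $0$, and the hypersurface is an entire graph. As $s \to -\infty$, the function $\alpha$ and its
derivatives are $O(e^{3s})$, and $y$ is comparable to $e^{-s}$. This gives the remaining claims.

(iii) We keep the position used in (ii), with $c>0$ arbitrary. For $c=4$, the solution is $\alpha_0 = 2\arctan(e^{3s})$. It satisfies
$\alpha_0' = 3\sin\alpha_0$, so it describes the catenoid. Both of its poles lie at infinity. For general $c$, the difference
$\zeta = \alpha_0 - \alpha$ satisfies
\begin{equation}\label{compare}
   (e^A \zeta)' = (4-c) e^A \sech(3s), \qquad \mbox{where} \quad A' = \int_0^1 \cos(\alpha + r\zeta) dr .
\end{equation}
As $s \to -\infty$, we have $A' \to 1$ and $e^A\zeta \to 0$. Hence $\zeta$ has the sign of $4-c$. If $\alpha \to \pi$ as
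$s \to +\infty$, then $A' \to -1$ and $e^A\zeta \to 0$ also at this end. By \eqref{compare}, this forces $c=4$.

Let $c<4$. Then $0<\alpha<\pi$, so $x$ is strictly increasing. Since $\alpha$ does not tend to $\pi$, the second pole is not at
infinity. So $M_\kappa$ is embedded.

Let $c>4$. Since $\alpha>\alpha_0$ and $\alpha$ does not tend to $\pi$, we have $\sin\alpha<0$ somewhere. Suppose that $M_\kappa$ is
embedded. Then the profile curve is properly embedded in $\HH^2$ and has positive curvature. So the region on its left is convex. Its
closure contains $\infty$. Hence $\infty$ lies on the closed left side of each tangent geodesic. This means that $\sin\alpha \ge 0$
everywhere, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}] For $n=4$, the polynomial $\N$ is a multiple of $\kappa^4$. The proof of Lemma \ref{lagr}
identifies the part of weight $4$ with the density of a Euclidean cylinder. So
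$$
   I(\kappa) = \int_\R \left( (\kappa')^2 + 9\kappa^2 - \beta\kappa^4 \right) ds .
$$
Its critical points in $H^1(\R)$ satisfy
\begin{equation}\label{soliton}
   \kappa'' = 9\kappa - 2\beta\kappa^3 \quad \mbox{and} \quad (\kappa')^2 = 9\kappa^2 - \beta\kappa^4 .
\end{equation}
At a positive maximum of $|\kappa|$, we find $\beta\kappa^2=9$. So a non-zero solution requires $\beta>0$, and it is then unique up to
sign and translation. The function $3\beta^{-1/2}\sech(3s)$ is such a solution. Now apply Theorem \ref{reduction} and Lemma
\ref{shape} with $c = 3\beta^{-1/2}$.
\end{proof}

We turn to the singular Yamabe energy. Let $v(\kappa)$ be the value of $v_n$ on $M_\kappa \subset \HH^2 \times S^{n-1}$ for
{\em constant} $\kappa$. By Lemma \ref{lagr}, it is an even polynomial
$$
   v(\kappa) = a_2\kappa^2 + \dots + a_n\kappa^n .
$$
We need only its first and last coefficients.

\begin{lem}\label{coeff} For even $n \ge 4$, it holds $(-1)^{n/2} a_2 < 0$ and $a_n>0$. For $n=4$,
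\begin{equation}\label{v4}
   v(\kappa) = -\frac{27}{128}\kappa^2 + \frac{327}{2048}\kappa^4
   = -\frac{3}{128} \left( 9\kappa^2 - \frac{109}{16}\kappa^4 \right).
\end{equation}
\end{lem}

\begin{proof} Choose the sign of $\kappa$ so that parallel displacement towards $\{\sigma>0\}$ increases length at the rate $\kappa$.
For constant $\kappa$, the unnormalized density $v_n$ has $\mu = dv/d\kappa$ and $\Ham = v$. So \eqref{var} and \eqref{b} give
\begin{equation}\label{vB}
   \kappa v + (1-\kappa^2) \frac{dv}{d\kappa} = \frac{n^2-1}{2} \B_n .
\end{equation}

We first find the coefficient of $\kappa$ in $\B_n$. Write the metric of $\HH^2$ as $dr^2 + \cosh^2(r) ds^2$, and let
$\theta = \sinh r$. On $\HH^2 \times S^{n-1}$, we have $\bar\J = (n-3)/2$, and the Laplacian acts on functions of $\theta$ by
$(1+\theta^2)\partial_\theta^2 + 2\theta\partial_\theta$. It follows that $\SC(\theta)=1$. The curve $r=\varepsilon$ has curvature
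$\kappa = \tanh\varepsilon$. Its defining function has the form $\sigma = \theta + \varepsilon u(\theta) + O(\varepsilon^2)$, where
$u = \sum u_j\theta^j$ and $u_0=-1$. The derivative of $\frac{n+1}{2}\SC(\sigma)$ at $\varepsilon=0$ is
$$
   (n+1)(1+\theta^2)u_\theta - \theta(1+\theta^2)u_{\theta\theta} - 2\theta^2 u_\theta - (n-1)\theta u .
$$
The coefficient of $\theta^{j+1}$ in this expression equals
\begin{equation}\label{rec-u}
   (j+2)(n-j)u_{j+2} + (j-1)(n-1-j)u_j .
\end{equation}
By \eqref{SY}, it vanishes for $j<n$. Thus $u_2<0$, the coefficients $u_2,u_4,\dots,u_n$ alternate in sign, and $(-1)^{n/2}u_n>0$.
Taking $j=n$ shows that the coefficient of $\kappa$ in $\frac{n+1}{2}\B_n$ is $-(n-1)u_n$.

The coefficient of $\kappa^{n+1}$ in $\B_n$ is the obstruction for the exterior of the unit cylinder
$S^1 \times \R^{n-1} \subset \R^{n+1}$. Let $\rho$ be the distance from $\R^{n-1}$. We compute in the metric $\rho^{-2}g_0$ of
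$S^1 \times \HH^n$, which agrees with $g_0$ along the cylinder. Here $\bar\J = -(n-1)/2$, and the Laplacian acts on functions of
$r = \log\rho$ by $\partial_r^2 - (n-1)\partial_r$. Write $\partial_r\sigma = z(\sigma) - \sigma$. Then
$$
   \SC(\sigma) = z^2 - \frac{2}{n+1} \sigma \left( z + (z-\sigma) z_\sigma \right).
$$
Let $z = \sum z_j\sigma^j$ with $z_0=1$. For $j \ge 1$, the coefficient of $\sigma^j$ in $\frac{n+1}{2}\SC(\sigma)$ is
\begin{equation}\label{rec-z}
   (n+1-j) \Big( z_j + \frac12 \sum_{i=1}^{j-1} z_i z_{j-i} \Big) + (j-2) z_{j-1}.
\end{equation}
It vanishes for $j \le n$. So $z_1 = 1/n$, and induction gives $(-1)^{j-1}z_j>0$ for $1 \le j \le n$. In particular, $z_n<0$. Taking
$j=n+1$ shows that the coefficient of $\kappa^{n+1}$ in $\frac{n+1}{2}\B_n$ is $(n-1)z_n$.

Comparing the lowest and the highest terms in \eqref{vB} yields
$$
   a_2 = -\frac{(n-1)^2}{2} u_n \quad \mbox{and} \quad a_n = -(n-1) z_n .
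$$
This proves the assertion on the signs. For $n=4$, the recursions \eqref{rec-u} and \eqref{rec-z} give
$$
   u_2 = -\tfrac38, \quad u_4 = \tfrac{3}{64}, \qquad
   z_1 = \tfrac14, \quad z_2 = -\tfrac1{32}, \quad z_3 = \tfrac{3}{128}, \quad z_4 = -\tfrac{109}{2048}.
$$
This proves \eqref{v4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{conseq}] By Lemma \ref{lagr}, Lemma \ref{pole} and \eqref{v4}, every
sphere of revolution in $\R^5$ satisfies
$$
   \int_{M_\kappa} {\bf Q}_4 dvol_h
   = 16\pi^2 - \frac{3\pi^2}{4} \int_\R \left( (\kappa')^2 + 9\kappa^2 - \frac{109}{16}\kappa^4 \right) ds .
$$
Here we used that $S^3$ has volume $2\pi^2$. Hence $\beta = 109/16$, and $c = 3\beta^{-1/2} = 12/\sqrt{109} < 3/2$. Theorem
\ref{family} and Lemma \ref{shape}(i) give the existence, convexity and uniqueness of $\Sigma$. By \eqref{soliton}, the last integral
equals $2\int (\kappa')^2 ds = 4c^2 = 576/109$ for $\Sigma$. So
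$$
   \int_\Sigma {\bf Q}_4 dvol_h = 16\pi^2 - \frac{432}{109}\pi^2 = \frac{1312}{109}\pi^2 .
$$

By \cite{ACF}, the solution $\sigma$ of the singular Yamabe problem on a compact manifold with smooth boundary is smooth up to the
boundary if the first logarithmic coefficient in its expansion vanishes. Applied to the domain bounded by $\Sigma$, this proves
Corollary \ref{conseq}(i). Part (ii) follows from Lemma \ref{shape}(ii).
\end{proof}

It remains to prove Theorem \ref{generic}. We use Struwe's monotonicity method \cite{Struwe} in the following form
\cite[Theorem 1.1]{Jeanjean}. Let $I_1$ and $I_2 \ge 0$ be $C^1$-functionals on a Banach space, with $I_1(\kappa) \to \infty$ as
$\|\kappa\| \to \infty$. Suppose that, for all $\lambda$ in an interval of positive numbers, the mountain pass level of
$I_1 - \lambda I_2$ between two fixed points exceeds the values at these points. Then, for almost all such $\lambda$, there is a
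bounded Palais--Smale sequence at that level.

\begin{proof}[Proof of Theorem \ref{generic}] We equip $H^m(\R)$ with the equivalent norm given by
$\|\kappa\|^2 = \int \kappa\D\kappa\, ds$. Since $|\lo|^2 = \frac{n-1}{n}\kappa^2$, the functional which Theorem \ref{reduction}
associates to $E_t$ is
$$
   I^t(\kappa) = I(\kappa) + t\omega \int_\R \kappa^n ds
$$
with a constant $\omega>0$. It is smooth on $H^m(\R)$, and $I^t(\kappa) = \|\kappa\|^2 + O(\|\kappa\|^4)$ near $0$. Compactly
supported smooth functions are dense in $H^m(\R)$, and they define spheres of revolution. So $t_*$ is the supremum of those $t$ for
which $I^t$ takes a negative value. Clearly, $t_*>-\infty$.

We claim that
\begin{equation}\label{coercive}
   \int_\R |\N| ds \le \frac12 \|\kappa\|^2 + C \int_\R \kappa^n ds .
\end{equation}
Consider a monomial $\kappa^{(k_1)} \cdots \kappa^{(k_j)}$ of degree $j \ge 4$ and even weight $l \le n$. As in the proof of Lemma
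\ref{lagr}, its highest derivative occurs at least twice, so $k_i \le l/2-2$. The Gagliardo--Nirenberg inequality gives
$$
   \|\kappa^{(k_i)}\|_{L^{l/(k_i+1)}} \le C \|\kappa^{(l/2-1)}\|_{L^2}^{\vartheta_i} \|\kappa\|_{L^l}^{1-\vartheta_i},
   \qquad \vartheta_i = \frac{2k_i}{l-2}.
$$
The sum $\vartheta = \sum\vartheta_i = 2(l-j)/(l-2)$ is less than $2$, and $\vartheta/2 + (j-\vartheta)/l = 1$. By the inequalities of
H\"older and Young, the $L^1$-norm of the monomial is at most $\varepsilon\|\kappa\|^2 + C_\varepsilon\int\kappa^l$. Finally,
$\kappa^l \le \varepsilon'\kappa^2 + C_{\varepsilon'}\kappa^n$ for every $\varepsilon'>0$. This proves \eqref{coercive}.

It follows that $I^T \ge \frac12\|\cdot\|^2$ for some $T$. In particular, $t_* \le T$. Fix $t_1<t_*$, and choose $\kappa_1$ with
$I^{t_1}(\kappa_1)<0$. For all $t \le t_1$, we have $I^t(\kappa_1)<0$, and the mountain pass level of $I^t$ between $0$ and $\kappa_1$
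is positive. We apply the quoted result to $I_1 = I^T$, $I_2 = \omega\int\kappa^n$ and $\lambda = T-t$. For almost every $t<t_1$, it
gives a bounded Palais--Smale sequence $(\kappa_i)$ of $I^t$ at a positive level.

Suppose that $\kappa_i,\dots,\kappa_i^{(m-1)}$ tend to $0$ uniformly. Then
$$
   o(1) = dI^t(\kappa_i)\kappa_i = (2+o(1))\|\kappa_i\|^2 .
$$
So $\kappa_i \to 0$ in $H^m(\R)$, which is impossible at a positive level. Therefore, after translating the $\kappa_i$ and passing to a
subsequence, they converge weakly in $H^m(\R)$ and locally in $C^{m-1}$ to some $\kappa \ne 0$. The polynomial $\N$ involves at most
$m-1$ derivatives. So we can pass to the limit against compactly supported test functions, and $\kappa$ is a critical point of $I^t$.
By Theorem \ref{reduction}, $M_\kappa$ is a non-round critical sphere for $E_t$. Letting $t_1$ increase to $t_*$ proves the first
assertion.

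Now let $n$ be divisible by $4$, and let $E$ be the normalized multiple of $\E_n$. By Lemma \ref{coeff}, we have $a_2<0<a_n$. So the
normalizing factor is negative, and the integrand of $I$ is negative on a sufficiently large constant $\kappa_0$. Let $\kappa$ be equal
to $\kappa_0$ on a long interval, with fixed cut-offs at its ends. Then $I(\kappa)<0$ if the interval is long enough. Hence
$I^t(\kappa)<0$ for small $t>0$, and $t_*>0$.
\end{proof}

\end{document}
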